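\documentclass{amsart}

\usepackage{amsmath, amssymb, amsthm}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{nitem}{}
\theoremstyle{definition}
\newtheorem{eg}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}

\title[Realizable twistor CR manifolds]{Realizable twistor CR manifolds and analytic Cauchy data}
\author{Claude}
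\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The light rays crossing a spacelike hypersurface in a Lorentzian four-manifold form a five-dimensional CR manifold, which in flat space-time is an open part of the hyperquadric of twistor theory. This paper studies when that CR manifold can be realized as a real hypersurface in a complex threefold. First, for an arbitrary smooth metric and a connected hypersurface, it proves that realizability leaves only two possibilities: the conformal Cauchy data are locally those of a hypersurface in Minkowski space, or they are real-analytic on a dense open set. Second, for a hypersurface of constant mean curvature in an Einstein space-time, it proves that the CR manifold is realizable if and only if the space-time metric is real-analytic near the hypersurface. The first result extends LeBrun's theorem from umbilic hypersurfaces to all spacelike hypersurfaces.
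\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $S$ be a spacelike hypersurface in a smooth Lorentzian four-manifold $(M,g)$, with induced metric $h$ and second fundamental form $K$. Write $K^\circ$ for the trace-free part of $K$. The {\it conformal data} of $S$ are the pair $(h,K^\circ)$, taken up to the rescalings
$$(h,K^\circ)\mapsto(\Omega^2h,\Omega K^\circ).$$
The null directions at the points of $S$ form a bundle of two-spheres $N\to S$. Penrose observed that $N$ carries a CR structure of Levi signature $(1,1)$, determined by the conformal data (\cite{Penrose83}, \cite{PenroseRindler}). When $M$ is Minkowski space, $N$ is an open subset of the indefinite hyperquadric in $\C\PP^3$, whatever $S$ may be. In general $N$ is the curved substitute for the hyperquadric. In particular, its CR submanifolds describe the null congruences whose shear vanishes along $S$.

We call $N$ {\it realizable} at a point if a neighborhood of that point is CR isomorphic to a smooth real hypersurface in $\C^3$. When $N$ is realizable, the surrounding complex threefold is the {\it hypersurface twistor space} of $S$, and the holomorphic methods of twistor theory become available.

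Holland and Sparling \cite{HS} showed that a rotating shear-free congruence in Minkowski space need not be analytic: its CR manifold may bound a complex surface on one side only. (See also Baird and Eastwood \cite{BE}.) In that situation twistor space is given, and it is a submanifold that fails to extend. In a curved space-time the existence of twistor space is itself in doubt. Penrose \cite{Penrose83} pointed out that $N$ can fail to be realizable when the data are not analytic. LeBrun \cite{LeBrun84} settled the case $K^\circ=0$, proving that $N$ is then realizable only if the conformal metric is real-analytic. He went on to show that twistor constructions account for all nondegenerate CR five-manifolds foliated by compact complex curves \cite{LeBrun85}. The CR geometry of the case $K^\circ=0$ has been studied recently by Marugame \cite{Marugame}.

LeBrun's criterion is false for general $K$, since a non-analytic hypersurface in Minkowski space has a realizable $N$. The data that arise from Minkowski space in this way were characterized by Tod \cite{Tod}, and we call them {\it Minkowskian}. To our knowledge it has not been decided whether there are other ways to evade analyticity.

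The present paper has two main results. The first is that, up to a nowhere dense set, there are none (Theorem \ref{main}):

\begin{quote}
{\it If $S$ is connected and $N$ is realizable, then either the conformal data are Minkowskian near every point, or they are real-analytic on a dense open subset of $S$.}
\end{quote}

\noindent No field equations are assumed. The data are shown to be analytic, in particular, at every point where the magnetic part of the Weyl tensor has three distinct eigenvalues, and LeBrun's theorem is recovered as a special case.

The second result concerns Einstein metrics, and has no exceptions of any kind (Theorem \ref{einstein}):

\begin{quote}
{\it If $g$ is Einstein and $S$ has constant mean curvature, then $N$ is realizable at all the light rays through a point $x\in S$ if and only if $g$ is real-analytic near $x$.}
\end{quote}

\noindent So on such a hypersurface, analyticity of the gravitational field is exactly the condition for twistor space to exist. Section \ref{examples} shows that the hypothesis on the mean curvature cannot be dropped.

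The proofs begin with LeBrun's idea. A realization of $N$ contains a four-parameter family of rational curves, which form a complex anti-self-dual space-time $X$, and $S$ sits in $X$ as a smooth real three-fold. We claim no novelty for this step (Section \ref{extension}). When $K^\circ=0$ the Weyl tensor of $X$ vanishes along $S$, which confines $S$ to a complex hypersurface unless $X$ is conformally flat. For general $K$ there is no such hypersurface at hand, and the condition that the data be real is not elliptic: as Minkowski space shows, it does not by itself control displacements of $S$ in time. The new work (Sections \ref{slices} and \ref{typeD}) is to show that any curvature of $X$ removes this freedom. The delicate case is Petrov type D, where one component of $K$ escapes all the evident equations.

\section{Twistor CR manifolds}\label{CR}

Smooth means $C^\infty$. The signature is $(-,+,+,+)$, the unit normal of a hypersurface is $n$, and $K(u,v)=g(\nabla_un,v)$. We write $R(u,v,w,z)=g(R(u,v)w,z)$, with the sign for which $R(u,v,v,u)$ is the sectional curvature of an orthonormal spacelike pair. All questions are local on $S$, so we fix orientations.

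It is necessary to allow complex data.

\begin{definition}
A {\em data set} on a three-manifold $U$ is a pair $(\gamma,\kappa)$ of smooth complex symmetric two-tensors, where $\gamma$ is a nowhere vanishing multiple of a Riemannian metric, together with a volume form for $\gamma$. It is {\em real} if $\gamma$ is Riemannian and $\kappa$ is real. Data sets are {\em equivalent} if they are related by
\begin{equation}\label{equiv}
(\gamma,\kappa,\mathrm{vol})\mapsto(\Omega^2\gamma,\ \Omega\kappa+f\gamma,\ \Omega^3\mathrm{vol})
\end{equation}
for complex functions $\Omega\ne0$ and $f$.
\end{definition}

A conformal change of the space-time metric changes $(h,K)$ by an equivalence. Let $D$ be the Levi-Civita connection of $\gamma$, let $\times$ be the cross product, and let $\star$ take vectors to bivectors, with $\star e_3=e_1\wedge e_2$. For a hypersurface in a space-time, the maps
$$\Sigma^\pm(v)=n\wedge v\mp i\star v$$
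identify $\C TU$ with the bundles $\Lambda^\pm$ of self-dual and anti-self-dual bivectors. The formulas $\nabla_un=\kappa(u)$ and $\nabla_uv=D_uv+\kappa(u,v)n$ show that the space-time connection on $\Lambda^\pm$ becomes
\begin{equation}\label{sen}
D^\pm_uv=D_uv\pm i\,\kappa(u)\times v .
\end{equation}
If $m\in\C TU$ is null, then $\Sigma^+(m)$ represents the $\alpha$-plane containing $m$. In a real space-time this plane contains exactly one real null direction. So we may identify $N$ with the bundle of conics
$$N=\{[m]\in\PP(\C TU):\gamma(m,m)=0\}.$$

For any data set, define $T^{0,1}N$ at $[m]$ to be the span of the antiholomorphic tangent to the fiber and of the $D^+$-horizontal lift $L$ of $m$. If $\zeta$ is a holomorphic coordinate on the fiber, then $L$ depends holomorphically on $\zeta$, modulo $\partial/\partial\bar\zeta$. So $T^{0,1}N$ is involutive. The bracket $[\partial/\partial\zeta,L]$ projects to $dm/d\zeta$, which is not in the span of $m$ and $\bar m$. So the Levi form is nondegenerate. It is indefinite because the fibers $N_x$ are complex curves. For real data this is Penrose's CR structure.

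\begin{lemma}\label{determines}
Two data sets with proportional metrics define the same CR structure on $N$ if and only if they are equivalent.
\end{lemma}
\begin{proof}
The CR structure at $[m]$ records exactly the vector $D^+_mm$ modulo $m$. Under \eqref{equiv}, $D_mm$ changes by a multiple of $m$, and $\kappa(m)\times m$ does not change. So equivalent data define the same structure. For the converse we may assume that the metrics and volume forms agree. Let $k$ be the difference of the two tensors $\kappa$. The vector $k(m)\times m$ is a multiple of $m$ if and only if $k(m,m)=0$. This holds for all null $m$ if and only if $k$ is a multiple of $\gamma$.
\end{proof}

The symmetric trace-free tensor
$$B_{ab}=\tfrac12\bigl(\epsilon_a{}^{cd}D_c\kappa_{db}+\epsilon_b{}^{cd}D_c\kappa_{da}\bigr)$$
is unchanged by \eqref{equiv}. By the Codazzi equation it is, up to sign, the magnetic part of the Weyl tensor of the ambient space-time.

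\begin{definition}
Let $S$ be a smooth spacelike hypersurface in a smooth Lorentzian four-manifold. Define three open subsets of $S$.

1. $x\in\cR$ if $N$ is realizable at every point of the fiber $N_x$.

2. $x\in\cA$ if, in some smooth chart at $x$, the conformal data have a real-analytic representative $(h,K^\circ)$.

3. $x\in\cM$ if a neighborhood of $x$ has a spacelike embedding in Minkowski space which induces the same conformal data.
\end{definition}

The set $\cR$ is open because the fibers are compact. Sections \ref{extension}--\ref{proofsection} prove the following.

\begin{theorem}\label{main}
With this notation:

1. $\cA\cup\cM\subset\cR$, and $\cM$ is a union of connected components of $\cR$.

2. $\cA\cup\cM$ is dense in $\cR$.

3. A point of $\cR$ belongs to $\cA$ if $B$ has three distinct eigenvalues there. A point of $\cR-\cM$ belongs to $\cA$ if $B$ vanishes identically near it.
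\end{theorem}

If $K^\circ=0$, then $B=0$. The points of $\cM$ are then points of conformal flatness, and so lie in $\cA$. Thus $\cR=\cA$, which is LeBrun's theorem.

\section{The anti-self-dual extension}\label{extension}

Let $X$ be a complex four-manifold with a holomorphic metric $g_X$ and a choice of which bivectors are self-dual. Let $\iota:U\to X$ be a smooth map from a real three-manifold. Suppose that $d\iota:\C T_xU\to T^{1,0}X$ is injective at each point, and that $\gamma=\iota^*g_X$ is a nowhere vanishing multiple of a Riemannian metric. Then
$$\iota^*T^{1,0}X=\C TU\oplus\C n,\qquad g_X(n,n)=-1,$$
and the pullback connection defines a second fundamental form $\kappa$. We choose the volume form of $\gamma$ so that $\Sigma^+$ takes values in $\Lambda^+$. Formula \eqref{sen} holds, and so do the Gauss and Codazzi equations, by their usual proofs:
\begin{align}
R(u,v,v,u)&=R^\gamma(u,v,v,u)+\kappa(u,u)\kappa(v,v)-\kappa(u,v)^2,\label{gauss}\\
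R(u,v,n,w)&=(D_u\kappa)(v,w)-(D_v\kappa)(u,w).\label{codazzi}
\end{align}

\begin{definition}
The map $\iota$ is a {\em real slice} if the self-dual Weyl tensor $W^+$ of $X$ vanishes identically and the induced data $(\gamma,\kappa)$ are equivalent to real data.
\end{definition}

This notion depends only on the conformal class of $g_X$. Let $E(u,v)=W(u,n,n,v)$ be the electric part of the Weyl tensor. As endomorphisms of $\Lambda^\pm\cong\C TU$, the two halves of the Weyl tensor are $E+iB$ and $E-iB$, in some order. So along a real slice
\begin{equation}\label{weyl}
E=\pm iB,\qquad W^-=\pm2iB .
\end{equation}

\begin{lemma}\label{heaven}
Each point $x_0\in\cR$ has a neighborhood $U$ with a real slice $\iota:U\to X$, where $X$ is connected and the induced data are equivalent to $(h,K)$.
\end{lemma}

\begin{proof}
The Levi form is indefinite, so CR functions on a realized piece of $N$ extend holomorphically to both sides, by Lewy's theorem. Hence two local realizations differ by a unique germ of biholomorphism. As in \cite{LeBrun84}, finitely many realizations covering $N_{x_0}$ can therefore be glued, after shrinking, to a complex threefold $\cT$ which contains $N|_U$ as a real hypersurface.

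The normal bundle of $N_x$ in $\cT$ has fiber $\C T_xS/\C m$ at $[m]$. The constant vectors give holomorphic sections, since they are variations of $N_x$ through holomorphic curves. The normal bundle thus has degree two. Its dual has no sections, because the conic does not lie in a line. So it is $\cO(1)\oplus\cO(1)$.

By Kodaira's theorem \cite{Kodaira}, the compact complex curves close to $N_{x_0}$ form a connected complex four-manifold $X$, whose tangent space at a curve is the space of sections of its normal bundle. By Penrose's theorem \cite{Penrose76}, $X$ has a holomorphic conformal structure with $W^+=0$, in which a vector is null exactly when the corresponding section has a zero. The sections vanishing at a given point of the curve form an $\alpha$-plane. This identifies the incidence manifold of $X$ and $\cT$ with the bundle $\mathcal F$ of $\alpha$-planes, and the fibers of $\mathcal F\to\cT$ are tangent to the horizontal lifts of the $\alpha$-planes. Shrink $X$ and $U$, and choose a metric $g_X$ in the conformal class.

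Put $\iota(x)=N_x$. This map is smooth, since the intersection points of a curve with two disjoint transverse surfaces serve as coordinates on $X$. The section $d\iota(v)$ is $v$ modulo $m$, and it vanishes at $[m]$ exactly when $v\in\C m$. So $d\iota$ is injective on $\C T_xU$, and $\iota^*g_X$ has the same null cone as $h$. Moreover the point $[m]\in N_x$ corresponds to the $\alpha$-plane containing $d\iota(m)$. This gives a map $N|_U\to\mathcal F$ whose composition with $\mathcal F\to\cT$ is the inclusion. The inclusion is a CR map, so the $(1,0)$ part of the image of $L$ in $\mathcal F$ is horizontal. By \eqref{sen}, the induced data define the same CR structure as $(h,K)$. Now apply Lemma \ref{determines}.
\end{proof}

\begin{lemma}\label{flat}
In Lemma \ref{heaven}, if $X$ is conformally flat then $U\subset\cM$. Otherwise $U\cap\cM$ is empty.
\end{lemma}

\begin{proof}
We use Tod's theorem (\cite{Tod}; see also \cite{BS}): real data are locally those of a hypersurface in a conformally flat space-time if and only if two tensors, built algebraically from $h$, $K$ and finitely many of their derivatives, vanish. Their vanishing for a hypersurface in a conformal rescaling of Minkowski space is an algebraic identity in the jets of the embedding and of the conformal factor. It therefore remains true when these jets are complex.

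Suppose that $X$ is conformally flat, and let $x\in U$. The Taylor series of $\iota$ at $x$ is a formal complex hypersurface in flat $\C^4$. A formal conformal factor can be prescribed along it, together with its normal derivative, and so can be chosen to make the induced data equal to the Taylor series of $(h,K)$. So Tod's tensors vanish at $x$. Hence $U\subset\cM$.

If $x\in U\cap\cM$, then a neighborhood of $N_x$ is realized in the hyperquadric, with $N_x$ a projective line. By uniqueness of realizations, $\cT$ is biholomorphic near $N_x$ to a neighborhood of that line. So $X$ is conformally flat near $\iota(x)$, and hence everywhere.
\end{proof}

\section{Real slices}\label{slices}

Call a real slice {\it analytic at $x$} if $\iota$ maps a neighborhood of $x$ onto a real-analytic submanifold of $X$. In that case $\gamma$ and $\kappa$ are analytic in a suitable chart. The pair $(\gamma/\gamma_{11},\ \kappa^\circ/\sqrt{\gamma_{11}})$ is then a real-analytic representative of the conformal data, so $x\in\cA$. This section gives two criteria for a slice to be analytic. We first record the form of elliptic regularity that will be used.

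\begin{lemma}\label{morrey}
Let $u=(u_j)$ be a smooth solution, near $0\in\R^3$, of a real-analytic system of equations $F_k=0$. Suppose that $F_k$ involves derivatives of $u_j$ of order at most $t_j-d_k$, where $t_j\ge1$ and $d_k\ge0$. Let $P_{kj}(\eta)$ be the part of degree $t_j-d_k$ in the symbol of the linearization at $0$. If $P(\eta)$ is injective for all real $\eta\neq0$, then $u$ is analytic near $0$.
\end{lemma}
\begin{proof}
Replacing $F_k$ by all its derivatives of order $d_k$, we may assume that $d_k=0$. Apply to the system the formal adjoint of the constant coefficient operator with symbol $P$. The result is a determined analytic system with principal symbol $P^*P$ at $0$. It is elliptic in the sense of Douglis and Nirenberg, and smooth solutions of such systems are analytic by Morrey's theorem \cite{Morrey}.
\end{proof}

\begin{lemma}\label{hypersurface}
Let $\iota$ be a real slice and $F$ a nonzero germ of holomorphic function at $\iota(x)$. If $F\circ\iota$ vanishes near $x$, then $\iota$ is analytic at $x$.
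\end{lemma}

\begin{proof}
Choose coordinates $(w,z)\in\C\times\C^3$ centered at $\iota(x)$, so that the $w$-axis is transverse to $d\iota(\C T_xU)$ and $F(w,0)\not\equiv0$. The Taylor series of $\iota$ parametrizes a formal graph $w=\hat w(z)$, and $F(\hat w(z),z)=0$. A formal root of a convergent Weierstrass polynomial converges (this follows, for instance, from Artin's theorem \cite{Artin}). So
$$F=(w-\hat w(z))^jG,\qquad G(\hat w(z),z)\not\equiv0 .$$
The function $G\circ\iota$ has a nonzero Taylor series at $x$, so its zero set has empty interior near $x$. Hence $\iota$ maps a neighborhood of $x$ into the complex hypersurface $w=\hat w(z)$.

After a linear change of the coordinates $z$ on this hypersurface, the slice is a graph $z=t+i\xi(t)$ over $t\in\R^3$, with $d\xi(0)=0$ and with $\gamma_{ab}(0)$ a multiple of $\delta_{ab}$. The condition $\im(\gamma_{ab}/\gamma_{11})=0$ is an analytic first order system for $\xi$. A vector $\hat\xi$ is in the kernel of its symbol at $0$ only if $\eta_a\hat\xi_b+\eta_b\hat\xi_a$ is a multiple of $\delta_{ab}$, which forces $\hat\xi=0$. So Lemma \ref{morrey} applies.
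\end{proof}

\subsection{The canonical scale}\label{scale}
Suppose that $B(x)\ne0$. By \eqref{weyl}, the holomorphic function $\tr(W^-)^2$ does not vanish at $\iota(x)$. Shrink $X$ and $U$, and rescale $g_X$ so that this function is the constant $-4$. Writing $\gamma=\Omega^2h$, we get $\Omega^4=|B|_h^2>0$. After changing the signs of $g_X$ and $n$ if necessary, $\Omega$ is real and positive. So $\gamma$ is Riemannian, and
$$\kappa=k+i\mu\gamma$$
with a real symmetric tensor $k$ and a real function $\mu$. For real orthonormal frames $(e_a)$ on $U$, the imaginary parts of \eqref{gauss} and \eqref{codazzi} give
\begin{align}
\im R(e_a,e_b,e_b,e_a)&=\mu(k_{aa}+k_{bb})\qquad(a\ne b),\label{imgauss}\\
\im R(e_a,e_b,n,e_b)&=d\mu(e_a)\qquad\qquad\ \ (a\ne b).\label{imcodazzi}
\end{align}

Consider the bundle of complex orthonormal frames $(e_0=n,e_1,e_2,e_3)$ of $X$, oriented so that $\Sigma^+$ takes values in $\Lambda^+$. Let $\theta^0,\dots,\theta^3$ be its canonical forms and $\omega_{ij}=g_X(\nabla e_i,e_j)$ its connection forms. The connections on $\Lambda^\pm$ have the components
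$$\omega^\pm_c=\omega_{ab}\pm i\omega_{0c},\qquad (a,b,c)\text{ a cyclic permutation of }(1,2,3).$$
On real frames along $U$ we have $\theta^0=0$, the forms $\theta^a$ and $\omega_{ab}$ are real, and $\omega_{0c}=k_{cb}\theta^b+i\mu\theta^c$. Therefore
\begin{equation}\label{frames}
k_{cb}\theta^b=-\im\omega_c^-,\qquad\omega_c^+=\overline{\omega_c^-}-2\mu\theta^c .
\end{equation}

We shall use the following remark several times. If the tangent spaces of a smooth submanifold are spanned by real-analytic vector fields of the ambient manifold, then the submanifold is analytic. Indeed, it is locally parametrized by a composition of their flows.

\begin{lemma}\label{typeI}
A real slice is analytic at every point where $B$ has three distinct eigenvalues.
\end{lemma}

\begin{proof}
Work in the canonical scale. Near $\iota(x)$, the endomorphism $W^-$ has three distinct eigenvalues. Let $\cP$ be the holomorphic subbundle of frames for which each $\Sigma^-(e_a)$ is an eigenvector. Locally on $\cP$ the bivectors $\Sigma^-(e_a)$ are fixed holomorphic sections of $\Lambda^-$. So the forms $\omega^-_c$ are linear combinations of the $\theta^i$ with holomorphic coefficients, and $(\theta^i,\omega^+_c)$ is a holomorphic coframe on $\cP$.

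By \eqref{weyl}, a real orthonormal eigenframe of $B$ lifts $U$ to $\cP$. Together with $\mu$ it embeds $U$ in $\cP\times\R$. By \eqref{imcodazzi} and \eqref{frames}, the values of $\theta^i$, $\omega_c^+$ and $d\mu$ on $e_b$ are restrictions of analytic functions on $\cP\times\R$. So the image of $U$ is an analytic submanifold, and so is its projection to $X$.
\end{proof}

\section{Slices of type D}\label{typeD}

The purpose of this section is to treat the remaining case.

\begin{lemma}\label{degenerate}
Let $\iota:U\to X$ be a real slice. Suppose that at every point of $U$ the tensor $B$ is nonzero and has a repeated eigenvalue. Then $\iota$ is analytic at some point of $U$.
\end{lemma}

\begin{proof}
\setcounter{nitem}{0}
Assume that $\iota$ is analytic at no point. We work in the canonical scale, and shrink $U$ and $X$ freely. Along $U$ the endomorphism $W^-$ is diagonalizable, with constant eigenvalues $w,w,-2w$. So $(W^--w)(W^-+2w)$ vanishes along $U$. By Lemma \ref{hypersurface} it vanishes on $X$.

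Let $\cP$ be the holomorphic bundle of frames for which $\Sigma^-(e_3)$ spans the simple eigenline. On $\cP$, the forms $\omega_1^-$ and $\omega_2^-$ are linear combinations of the $\theta^i$ with holomorphic coefficients. A holomorphic coframe is given by $\theta^i$, $\omega_1^+$, $\omega_2^+$, $\omega_{12}$ and $\omega_{03}$. The components of the Weyl tensor are constant on $\cP$, and by \eqref{weyl}
\begin{equation}\label{constants}
W(e_1,e_2,e_2,e_1)\in i\R-\{0\},\qquad R(e_1,e_2,e_3,n)=W(e_1,e_2,e_3,n)\in\R-\{0\}.
\end{equation}
Let $\hat U\subset\cP$ be the four-dimensional manifold of real frames along $U$ which lie in $\cP$. Let $\beta$ and $\varrho$ be the real vector fields on $\cP$ which generate the boosts of $(n,e_3)$ and the rotations of $(e_1,e_2)$. We normalize them by $\omega_{03}(\beta)=\omega_{12}(\varrho)=1$. The indices $I,J$ take the values $1,2$, and are summed when repeated.

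\begin{nitem} The function $\mu$ vanishes, and $k_{33}$ does not agree with an analytic function of $\cP$ on any open part of $\hat U$.
\end{nitem}

By \eqref{frames}, every component of $k$ other than $k_{33}$ is the restriction of an analytic function on $\cP$. Suppose that on an open part of $\hat U$ the component $k_{33}$ is the restriction of an analytic function on $\cP\times\R$. Then \eqref{imcodazzi} and \eqref{frames} show that the graph of $\mu$ over this part has tangent spaces spanned by $\varrho$ and three further analytic vector fields. So it is analytic, and its projection to $X$ is analytic, contrary to assumption. Where $\mu\neq0$, equation \eqref{imgauss} does express $k_{33}$ in this way. Hence $\mu=0$.

\begin{nitem} There is an analytic submanifold $\cC\subset\cP$ which contains an open part of $\hat U$, and is tangent to every vector at its points on which $\theta$ and $\omega$ are real.
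\end{nitem}

The real tangent vectors of $\cP$ on which all $\theta^i$ and $\omega_{ij}$ are real form an analytic distribution $\cD$ of rank six. It is spanned by $\beta$, $\varrho$ and the vector fields $Y_u$, for $u\in\R^4$, defined by
$$\theta(Y_u)=u,\qquad\omega_{12}(Y_u)=\omega_{03}(Y_u)=0,\qquad\omega_I^+(Y_u)=\overline{\omega_I^-(Y_u)} .$$
Write $Y_0,\dots,Y_3$ for those corresponding to the standard basis. The definition is equivariant under real boosts, so $[\beta,Y_3]=\pm Y_0$. Since $\mu=0$, the tangent spaces of $\hat U$ are spanned by $\varrho$ and the vectors $Y_b+k_{3b}\beta$.

Among the real-analytic submanifolds of $\cP$ which contain a nonempty open part of $\hat U$, choose one, $\cC$, of least dimension. Shrink $\cC$ to a coordinate ball defined by analytic equations $F_j=0$ with independent differentials, and replace $\hat U$ by an open part lying in $\cC$. Then
\begin{equation}\label{minimal}
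\text{an analytic function on $\cC$ which vanishes on $\hat U$ vanishes identically.}
\end{equation}
For otherwise the function, or one of its derivatives, would vanish on $\hat U$ and have nonzero differential at some point of $\hat U$. Its zero set would then be a smaller choice of $\cC$.

On $\hat U$ we have $Y_3F_j+k_{33}\,\beta F_j=0$. By the first step, $\beta F_j$ must vanish on $\hat U$. Then so do $Y_bF_j$ and $\varrho F_j$. By \eqref{minimal}, the fields $\beta,\varrho,Y_1,Y_2,Y_3$ are tangent to $\cC$. Taking a bracket, $Y_0$ is tangent as well.

\begin{nitem} On $\cC$ one has $\im R=\lambda\,\Pi\otimes\Pi$, where $\Pi=\theta^0\wedge\theta^3$ and $\lambda$ is a nonzero constant. Moreover $\cC$ is locally invariant under complex boosts.
\end{nitem}

Here $\im R$ is the real algebraic curvature tensor on $\R^4$ formed by the imaginary parts of the frame components of $R$. On $\hat U$ the data are real, so the Gauss and Codazzi equations show that $\im R$ vanishes whenever three of its arguments lie in the span of $e_1,e_2,e_3$. By \eqref{minimal} this holds on $\cC$. Since $\beta$ is tangent to $\cC$, we may replace $e_3$ by any nearby vector $u$ in the plane of $n$ and $e_3$. The resulting identities are polynomial in $u$, so they hold for all $u$ in that plane. In particular,
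$$\im R(e_1,e_2,\cdot,\cdot)=0,\qquad\im R(e_I,u,e_J,\cdot)=0,\qquad\im R(e_I,u,u,\cdot)=0 .$$
The last of these gives $\im R(e_I,u,e_3,n)=0$. So $\im R=\lambda\,\Pi\otimes\Pi$. Its Weyl part is $\im W$, which is constant and nonzero by \eqref{constants}. Hence $\lambda$ is a nonzero constant.

Now apply the structure equations to $Y_0$ and $Y_3$ at points of $\cC$. They show that $\theta$ is real on $[Y_0,Y_3]$, and that $\omega$ is real on it except for a term $\pm i\lambda$ in $\omega_{03}$. So modulo $\cD$ this bracket is a nonzero multiple of the generator of imaginary boosts. That generator is therefore tangent to $\cC$.

Put $e_\pm=(e_3\pm n)/\sqrt2$, so that $g_X(e_+,e_-)=1$. A complex boost acts by $e_\pm\mapsto e^{\pm z}e_\pm$. A component of $R$ with nonzero boost weight is real on $\cC$, and is multiplied by a non-real factor under a small imaginary boost. Consequently
\begin{equation}\label{weight}
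\text{all components of $R$ with nonzero boost weight vanish on $\cC$.}
\end{equation}
From now on all computations take place on $\cC$.

\begin{nitem} The connection is described by three real vectors $p,p',v$ in the plane of $e_1,e_2$.
\end{nitem}

Write $\nabla_ue_i$ for the real vector defined by $\omega(Y_u)$. Then
$$\nabla_ue_+=a(u),\qquad\nabla_ue_-=a'(u),\qquad\nabla_ue_I=-a'_I(u)e_+-a_I(u)e_-,$$
where $a(u)$ and $a'(u)$ lie in the plane of $e_1,e_2$. The fields $Y_u$ are tangent to $\cC$ and $\omega(Y_u)$ is real, so $\im R$ satisfies the second Bianchi identity by itself. On the triple $(e_I,e_+,e_-)$ this identity reads
$$\sum_{\text{cyclic}}\bigl((\nabla_{e_I}\Pi)(e_+,e_-)\,\Pi+\Pi(e_+,e_-)\,\nabla_{e_I}\Pi\bigr)=0 .$$
Its component along $\Pi$ gives $a(e_-)+a'(e_+)=0$, and its other components give $a(e_I)=a'(e_I)=0$. In particular $\omega(Y_I)=0$. Put
$$p=a(e_+),\qquad p'=a'(e_-),\qquad v=a(e_-)=-a'(e_+).$$

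For $u=e_\pm$, the bracket $[Y_I,Y_u]$ lies in $\cD$, and $\theta$ takes on it the value $-\nabla_ue_I$. The second structure equation therefore gives
$$R(e_I,u,e_+,e_J)=Y_Ia_J(u)-a'_I(u)\,a_J(e_+)-a_I(u)\,a_J(e_-),$$
and the same formula holds with $e_-$ in the third place and $a'_J$ in place of $a_J$. Using \eqref{weight}, we obtain
\begin{align}
Y_Ip_J&=p_Iv_J-v_Ip_J,& Y_Ip'_J&=v_Ip'_J-p'_Iv_J,\label{peq}
\end{align}
\begin{equation}\label{veq}
\begin{aligned}
R(e_I,e_-,e_+,e_J)&=Y_Iv_J-v_Iv_J-p'_Ip_J,\\
R(e_I,e_+,e_-,e_J)&=-Y_Iv_J-v_Iv_J-p_Ip'_J .
\end{aligned}
\end{equation}
Finally, $[Y_1,Y_2]$ lies in $\cD$ and is annihilated by $\theta$, so
\begin{equation}\label{bracket}
[Y_1,Y_2]=\pm R(e_1,e_2,e_2,e_1)\,\varrho\pm R(e_1,e_2,e_3,n)\,\beta ,
\end{equation}
with real coefficients.

\begin{nitem} The vectors $p$ and $p'$ vanish.
\end{nitem}

We have $g_X(\nabla e_+,e_1-ie_2)=(\omega_2^-+i\omega_1^-)/\sqrt2$. So the functions
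$$P=p_1-ip_2,\qquad V=v_1-iv_2$$
are restrictions of holomorphic functions on $\cP$, of boost weights $2$ and $0$. By \eqref{peq},
$$(Y_1+iY_2)P=\bar PV-\bar VP .$$
The fields $Y_I$ commute with complex boosts on $\cC$, because $\omega(Y_I)=0$. Under the boost $z=i\vartheta$, the left side and the last term are multiplied by $e^{2i\vartheta}$, whereas $\bar PV$ is multiplied by $e^{-2i\vartheta}$. Hence $\bar PV=0$.

On the open set where $P\ne0$ we therefore have $v=0$. Then $Y_IP=0$ by \eqref{peq}, and so $[Y_1,Y_2]P=0$. But $\varrho P=\pm iP$ and $\beta P=\pm2P$. So \eqref{bracket} gives $R(e_1,e_2,e_3,n)=0$, contrary to \eqref{constants}. Thus $p=0$. The same argument, applied to $p_1'+ip_2'$, gives $p'=0$.

\begin{nitem} The remaining equations are inconsistent.
\end{nitem}

Put $T_{IJ}=R(e_I,e_-,e_+,e_J)=Y_Iv_J-v_Iv_J$. By the symmetries of $R$, the second line of \eqref{veq} equals $T_{JI}$. So $Y_Iv_J$ is skew in $I$ and $J$. The first Bianchi identity gives
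\begin{equation}\label{firstbianchi}
R(e_J,e_I,e_-,e_+)=T_{IJ}-T_{JI}=2Y_Iv_J .
\end{equation}
By \eqref{constants}, it follows that
\begin{equation}\label{killing}
Y_1v_1=Y_2v_2=0,\qquad Y_1v_2=-Y_2v_1=s,
\end{equation}
where $s$ is a nonzero constant. In particular $v\neq0$ on a dense set, and $[Y_1,Y_2]V=0$. Since $\beta V=0$ and $\varrho V=\pm iV$, equation \eqref{bracket} gives $R(e_1,e_2,e_2,e_1)=0$.

Put $r=R(e_+,e_-,e_-,e_+)$. The definition of the Weyl tensor gives
$$W(e_1,e_2,e_2,e_1)=\tfrac13\bigl(R(e_1,e_2,e_2,e_1)-r-T_{II}\bigr)=\tfrac13(|v|^2-r).$$
The left side is constant, so $Y_Ir=Y_I|v|^2$.

On the other hand, by \eqref{weight} and the formulas for $\nabla_ue_i$,
\begin{align*}
(\nabla_{e_I}R)(e_+,e_-,e_-,e_+)&=Y_Ir,\\
(\nabla_{e_+}R)(e_-,e_I,e_-,e_+)&=R(v,e_I,e_-,e_+)+v_Ir+T_{IJ}v_J,\\
(\nabla_{e_-}R)(e_I,e_+,e_-,e_+)&=R(v,e_I,e_-,e_+)-v_Ir-T_{JI}v_J .
\end{align*}
The second Bianchi identity says that these three expressions have sum zero. By \eqref{firstbianchi}, this means $Y_Ir=-3Y_I|v|^2$.

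Comparing the two formulas for $Y_Ir$ gives $Y_I|v|^2=0$. By \eqref{killing}, this says $sv_1=sv_2=0$. So $v=0$ identically, which is a contradiction.
\end{proof}

\section{The realizability theorem}\label{proofsection}

\begin{proof}[Proof of Theorem \ref{main}]
Analytic data define an analytic CR structure, and analytic CR structures are realizable \cite{AH}. Over $\cM$, the manifold $N$ is locally an open subset of the hyperquadric. So $\cA\cup\cM\subset\cR$. By Lemmas \ref{heaven} and \ref{flat}, each point of $\cR$ has a neighborhood which is either contained in $\cM$ or disjoint from it. This proves part 1.

Let $x\in\cR$, and let $\iota:U\to X$ be the real slice of Lemma \ref{heaven}. If $B(x)$ has three distinct eigenvalues, then $x\in\cA$ by Lemma \ref{typeI}. Suppose instead that $x\notin\cM$ and that $B$ vanishes near $x$. By Lemma \ref{flat}, some component of the Weyl tensor of $X$ is a nonzero germ at $\iota(x)$. By \eqref{weyl} it vanishes along the slice near $x$. So $x\in\cA$ by Lemma \ref{hypersurface}. This proves part 3.

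For part 2, let $V$ be a nonempty open subset of $\cR-\cM$. If $B$ vanishes identically on $V$, or has three distinct eigenvalues at a point of $V$, then $V$ meets $\cA$ by part 3. Otherwise $V$ has a nonempty open subset on which $B$ is nonzero and has a repeated eigenvalue. Then $V$ meets $\cA$ by Lemma \ref{degenerate}.
\end{proof}

\begin{corollary}
Suppose that $S$ is connected and that $N$ is realizable at every point. Then either $\cM=S$, or $\cM$ is empty and $\cA$ is a dense open subset of $S$.
\end{corollary}

In particular, $N$ is not realizable everywhere if a connected hypersurface is Minkowskian in one region and not in another.

{\bf Remark.} Theorem \ref{main} leaves open whether the nowhere dense set $\cR-(\cA\cup\cM)$ is always empty. We expect that it is, but we have not proved this. It is empty when $B$ vanishes identically, when $B$ has distinct eigenvalues everywhere, and in the situation of Theorem \ref{einstein} below.

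\section{Einstein space-times}\label{einsteinsection}

Suppose now that $\operatorname{Ric}(g)=\Lambda g$. With $\tau=\tr K$, the constraint equations are
\begin{equation}\label{constraints}
\operatorname{div}_hK^\circ=\tfrac23\,d\tau,\qquad\operatorname{Scal}_h=2\Lambda+|K^\circ|^2-\tfrac23\tau^2 .
\end{equation}
We say that $g$ is analytic near $x$ if its components are real-analytic in some smooth chart at $x$.

We use the following standard consequence of the Cauchy--Kowalevski theorem and of local uniqueness for the Einstein equations \cite{CB}. If $h$ and $K$ are analytic in a chart of $S$ at $x$, then $M$ has a chart at $x$ in which both $g$ and $S$ are analytic.

\begin{theorem}\label{einstein}
Let $S$ be a spacelike hypersurface of constant mean curvature in a smooth Einstein space-time $(M,g)$, and let $x\in S$. Then $N$ is realizable at every point of $N_x$ if and only if $g$ is real-analytic near $x$.
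\end{theorem}

\begin{proof}
If $g$ is analytic near $x$, then so is $S$, because the constant mean curvature equation for a spacelike hypersurface is elliptic. So $x\in\cA\subset\cR$.

Conversely, let $x\in\cR$, and take the real slice of Lemma \ref{heaven}. Multiply $g_X$ by a constant, and choose holomorphic coordinates $(z^0,z^1,z^2,z^3)$ at $\iota(x)$, so that $g_X$ has the Minkowski form at the origin and the slice is tangent there to $\{z^0=0,\ z^a\in\R\}$. The slice is then a graph
$$z^0=f(t)+i\phi(t),\qquad z^a=t^a+i\xi^a(t),\qquad t\in\R^3,$$
where $f,\phi,\xi$ vanish to second order at $0$. The induced data $\gamma$ and $\kappa$ are analytic functions of the first and second order jets of $(f,\phi,\xi)$, respectively. Put $\psi=\sqrt{h_{11}}$. For the appropriate branch of the square root,
\begin{equation}\label{reality}
\im(\gamma/\gamma_{11})=0,\qquad\im(\kappa^\circ/\sqrt{\gamma_{11}})=0,
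\end{equation}
and
$$h=\psi^2\re(\gamma/\gamma_{11}),\qquad K^\circ=\psi\re(\kappa^\circ/\sqrt{\gamma_{11}}).$$
Substitute these expressions into \eqref{constraints}, where $\tau$ is constant. Together with \eqref{reality}, this gives an analytic system for $(f,\phi,\xi,\psi)$.

In Lemma \ref{morrey}, give $f,\phi,\xi$ the weight $t_j=3$ and $\psi$ the weight $t_j=2$. Take $d_k=2$ and $d_k=1$ for the two equations \eqref{reality}, and $d_k=0$ for the constraints. Let $(\hat f,\hat\phi,\hat\xi,\hat\psi)$ lie in the kernel of the symbol at $0$, for a real covector $\eta\ne0$.

The first equation of \eqref{reality} gives $\hat\xi=0$, as in Lemma \ref{hypersurface}. At $0$, the second derivatives enter $\kappa_{ab}$ only through $\pm\partial_a\partial_b(f+i\phi)$. So the second equation gives $(\eta\otimes\eta)^\circ\hat\phi=0$, and $\hat\phi=0$. The first constraint involves only first derivatives of $\psi$, and so gives $|\eta|^2\eta\,\hat f=0$. The second constraint then gives $|\eta|^2\hat\psi=0$.

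Thus the symbol is injective, and $f,\phi,\xi,\psi$ are analytic. So $h$ and $K=K^\circ+\frac13\tau h$ are analytic, and therefore $g$ is analytic near $x$.
\end{proof}

Without any condition on the mean curvature we have the following.

\begin{theorem}\label{einsteingeneral}
Let $S$ be a connected spacelike hypersurface in a smooth Einstein space-time, and suppose that $N$ is realizable. Then either the conformal data of $S$ are Minkowskian near every point, or both $g$ and $S$ are real-analytic near each point of a dense open subset of $S$.
\end{theorem}

\begin{proof}
By Theorem \ref{main}, it suffices to show that $h$ and $K$ are analytic near each point of $\cA$. Write $h=\psi^2h_0$ and $K^\circ=\psi K_0^\circ$, with $(h_0,K_0^\circ)$ analytic. Then \eqref{constraints} is an analytic system for $(\psi,\tau)$. With the weights $2$ and $1$, its principal terms are nonzero multiples of $d\tau$ and $\Delta_{h_0}\psi$. So Lemma \ref{morrey} applies.
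\end{proof}

\section{Examples}\label{examples}

\begin{eg}
The obstruction may come from the second fundamental form alone. On $\R^3$, let $h$ be the Euclidean metric, and let
$$K=a(z)(dx^2-dy^2),$$
where $a$ is smooth and $a'\neq0$. The eigenvalues of $B$ are $0$ and $\pm a'$. By Theorem \ref{main}, $\cR=\cA$. Conformally flat coordinates for an analytic metric are analytic, so $\cA$ is the set where $a$ is analytic. If $a$ is nowhere analytic, then every fiber of $N$ contains a point at which $N$ is not realizable.
\end{eg}

\begin{eg}
Realizability at a single light ray implies nothing of the kind. Suppose that the data are invariant under a nowhere vanishing vector field $Z$ on $S$. Its lift to $N$ preserves the CR structure, and is transverse to the contact distribution at every ray which is not orthogonal to $Z$. A CR hypersurface structure with a transverse symmetry is realizable, by the Newlander--Nirenberg theorem applied to $N\times\R$. So a maximal slice of a cylindrical gravitational wave has a twistor CR manifold which is realizable on a dense open set. Yet over each point at which the wave is not analytic, Theorem \ref{einstein} provides a ray at which it is not realizable.
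\end{eg}

\begin{eg}
The Minkowskian alternative in Theorem \ref{einsteingeneral} does occur in non-analytic vacuum space-times. Write the Minkowski metric as
$$-dT^2+dr^2+r^2d\vartheta^2+dy^2 .$$
Let $(T(\sigma),r(\sigma))$ be a spacelike curve of unit speed, with $r(0)=r'(0)=1$. Choose its curvature $c(\sigma)$ to be smooth and nowhere analytic, with $c(0)=0$. The curve sweeps out a hypersurface $S$, with metric $h_0=d\sigma^2+r^2d\vartheta^2+dy^2$ and principal curvatures $c$, $T'/r$ and $0$. Let $K_0$ be its second fundamental form, and put
$$h=e^{2u(\sigma)}h_0,\qquad K=e^{u(\sigma)}K_0^\circ+\tfrac13\tau(\sigma)h .$$
The constraints \eqref{constraints}, with $\Lambda=0$, are ordinary differential equations for $u$ and $\tau$. Solve them near $\sigma=0$ with $u(0)=\tau(0)=0$ and $u'(0)=1$, and let $(M,g)$ be the vacuum development. By construction, $N$ is an open subset of the hyperquadric.

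The magnetic part of the Weyl tensor of $g$ vanishes on $S$. At $\sigma=0$ we have $K=0$ and $u''=-\frac32$. The electric part there is the Ricci tensor of $h$, with eigenvalues $2$, $-\frac32$ and $-\frac12$. So near $\sigma=0$ the Weyl tensor determines a principal frame, whose timelike vector along $S$ is $n$.

Suppose that $g$ were analytic near such a point of $S$. Then the principal frame would be analytic, and so would be $S$, $h$ and $K$. Killing fields of an analytic metric are analytic, so $\partial_y$ and $\partial_\vartheta$ would be analytic, and hence also $e^u=|\partial_y|_h$, the metric $h_0$, the function $\sigma$ and the tensor $K_0^\circ$. This would make $c(\sigma)$ analytic, contrary to its choice. Hence $g$ is analytic at no point of $S$ near $\sigma=0$, and Theorem \ref{einstein} fails without its hypothesis on the mean curvature.
\end{eg}

\end{document}
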